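\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}{Question}
\renewcommand{\thequestion}{\Alph{question}}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}\newcommand{\q}{\mathfrak q}\newcommand{\PP}{\mathfrak P}
\newcommand{\cL}{\mathcal L}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}\newcommand{\cK}{\mathcal K}
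\newcommand{\One}{\mathrm I}\newcommand{\Two}{\mathrm{II}}
\newcommand{\Int}{\mathrm{int}}\newcommand{\Sum}{\mathrm{sum}}\newcommand{\Cyc}{\mathrm{Cyc}}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\Fil}{Fil}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rk}{rank}\DeclareMathOperator{\crk}{corank}\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PGL}{PGL}

\title{Pseudo-nullity in Iwasawa theory and generic twists\\ of tensor products of Hida families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lei and Palvannan asked whether the dual fine Selmer group of the cyclotomic deformation of a tensor product of Hida families is pseudo-null, and whether two of its $p$-adic $L$-functions are coprime. We study both questions after a twist by a character of order $p$ and prime conductor $q$. For large residual image and a set of $q$ of density one, we prove that the Selmer groups are cotorsion and that the dual fine Selmer group is pseudo-null away from $p$. Under two further residual hypotheses, the two characteristic divisors have no common component away from $p$. The components above $p$ are unchanged by the twist, and so are the only obstruction. These results follow from a transversality theorem, valid in every codimension, for Selmer groups of Galois deformations over any number field. We also show that coprimality can fail for CM families.
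\end{abstract}

\tableofcontents

\section{Introduction}

Higher codimension Iwasawa theory, which began with \cite{BCG}, expresses cycles of pseudo-null Iwasawa modules through $p$-adic $L$-functions. Its theorems take pseudo-nullity as a hypothesis. Lei and Palvannan \cite{LP} proved such a theorem for tensor products of Hida families and asked whether its hypothesis holds. Our aim is to decide this for almost every twist of order $p$ and prime conductor. We start with the notation.

Fix a prime $p\geq5$. Let $F_1,\dots,F_m$ be ordinary cuspidal Hida families whose residual representations are absolutely irreducible and $p$-distinguished. The family $F_i$ has a normal coefficient ring $R_i$, finite over $O[[x_i]]$, and a Galois representation $\rho_i$ on a free $R_i$-module $L_i$ of rank two, with ordinary line $\Fil L_i$. We take $O$ to be the integral closure of $\Z_p$ in each $R_i$, and to contain a primitive $p$-th root of unity $\zeta$. Let $R_0$ be the normalization of $R_1\hat\otimes_O\cdots\hat\otimes_OR_m$. Let $\Gamma_\Cyc$ be the Galois group of the cyclotomic $\Z_p$-extension, let $\kappa$ be its tautological character, and let $\psi$ be an $O$-valued character of finite order. Put
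\[
R=R_0[[\Gamma_\Cyc]],\qquad L=(L_1\hat\otimes\cdots\hat\otimes L_m)\otimes R(\psi\kappa^{-1}),\qquad D=L\otimes_RR^\vee,
\]
where $(\cdot)^\vee$ is the Pontryagin dual. We write $\rho$ for the representation on $L$. It is unramified outside a finite set $\Sigma$ containing $p$ and $\infty$. The following hypotheses will appear.

\begin{description}[font=\normalfont]
\item[\textsc{BIG} ---] In suitable bases, the image of $\bar\rho_1\times\dots\times\bar\rho_m$ contains $\SL_2(\F_p)^m$.
\item[$\textsc{Loc}_p(0)$ ---] The restriction of $\bar\rho$ to $\Gal(\overline\Q_p/\Q_p)$ has no constituent that is trivial or equal to the mod $p$ cyclotomic character.
\item[\textsc{NSD} ---] If $m=2$, then $\bar\psi^2\det\bar\rho_1\det\bar\rho_2$ is non-trivial on $\Gal(\overline\Q/\Q(\mu_p))$.
\end{description}

The fine Selmer group $\Sha^1(\Q,D)$ consists of the classes that are locally trivial at every prime of $\Sigma$. A direct summand $\Fil L$ of rank $2^{m-1}$ that is stable under $\Gal(\overline\Q_p/\Q_p)$ defines a Selmer group $\Sel(\Q,D)$ in the sense of Greenberg \cite{Gr94}; see \cite[\S2.2]{LP}. Two of these, $\Sel_\One$ and $\Sel_\Two$, are studied in \cite{LP}. For $m=2$ they come from $\Fil L_1\otimes L_2$ and $L_1\otimes\Fil L_2$. For $m=3$ they come from the unbalanced summand $\Fil L_1\otimes L_2\otimes L_3$ and from the balanced summand, which is spanned by the tensors with at least two factors in the ordinary lines. In both cases the intersection $\Fil_\Int$ and the sum $\Fil_\Sum$ are direct summands, of ranks $2^{m-1}-1$ and $2^{m-1}+1$. The main conjectures identify the divisors of $\Sel_\One^\vee$ and $\Sel_\Two^\vee$ with those of two $p$-adic $L$-functions $\theta^\One$ and $\theta^\Two$.

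Here are the two questions of \cite[\S1.3]{LP}. We give the second in its algebraic form. Under the main conjectures, it asks whether $(\theta^\One,\theta^\Two)$ has height at least two.

\begin{question}\label{q:A}
Is $\Sha^1(\Q,D)^\vee$ a pseudo-null $R$-module?
\end{question}
\begin{question}\label{q:B}
Do the supports of $\Sel_\One(\Q,D)^\vee$ and $\Sel_\Two(\Q,D)^\vee$ meet in codimension at least two?
\end{question}

\subsection{Main results for Hida families}

Let $q\equiv1\pmod p$ be a prime outside $\Sigma$, and let $\chi$ be a Dirichlet character of order $p$ and conductor $q$. Replacing $\psi$ by $\psi\chi$, and $\Sigma$ by $\Sigma\cup\{q\}$, gives a new instance $D\otimes\chi$ of both questions. A statement holds for \emph{almost all} $\chi$ if it holds whenever $q$ lies outside a set of primes of natural density zero.

\begin{Theorem}\label{thm:hida}
Assume \textsc{BIG}. The following statements hold for almost all $\chi$.
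\begin{enumerate}[label=\upshape(\roman*)]
\item For each given summand $\Fil L$ as above, $\Sel(\Q,D\otimes\chi)^\vee$ is a torsion $R$-module.
\item The module $\Sha^1(\Q,D\otimes\chi)^\vee$ is torsion, and every height one prime in its support contains $p$.
\item Let $m\in\{2,3\}$, and assume $\textsc{Loc}_p(0)$ and \textsc{NSD}. Then every height one prime in the support of both $\Sel_\One(\Q,D\otimes\chi)^\vee$ and $\Sel_\Two(\Q,D\otimes\chi)^\vee$ contains $p$.
\end{enumerate}
Moreover, for every $\chi$, a height one prime containing $p$ lies in the support of one of the modules in {\upshape(ii)} or {\upshape(iii)} if and only if it lies in the support of the corresponding untwisted module.
\end{Theorem}

Nothing is assumed about the untwisted Selmer groups, not even that they are cotorsion. Say that a finitely generated $R$-module has $\mu=0$ if its support contains no height one prime above $p$. The theorem gives the following dichotomy at once.

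\begin{Corollary}\label{cor:answers}
Assume \textsc{BIG}. If $\Sha^1(\Q,D)^\vee$ has $\mu=0$, then Question \ref{q:A} has a positive answer for almost all $D\otimes\chi$. Otherwise the answer is negative for every $\chi$.

Under the hypotheses of {\upshape(iii)}, Question \ref{q:B} has a positive answer for almost all $D\otimes\chi$, unless the supports of $\Sel_\One(\Q,D)^\vee$ and $\Sel_\Two(\Q,D)^\vee$ share a height one prime above $p$. In that case the answer is negative for every $\chi$.
\end{Corollary}

Some hypothesis like \textsc{BIG} is needed. For two families with complex multiplication by the same field, we show that Question \ref{q:B} has a negative answer for a positive proportion of $q$ (Proposition \ref{prop:CM}).

The fine Selmer group is usually much smaller than pseudo-nullity would require. By a \emph{specialization} we mean a homomorphism $\phi:R\to\overline\Q_p$ of $\Z_p$-algebras whose image is finite over $\Z_p$. It need not be classical. Write $L_\phi=L\otimes_\phi\overline\Q_p$.

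\begin{Theorem}\label{thm:finite}
Assume \textsc{BIG} and \textsc{NSD}. For almost all $\chi$ whose conductor satisfies $\dim\ker(\bar\rho(\mathrm{Frob}_q)-1)\leq1$, there are only finitely many specializations $\phi$ with $\Sha^1(\Q,L_\phi\otimes\chi)\neq0$. If $m=1$, the condition on the conductor can be omitted.
\end{Theorem}

The condition on $q$ holds with positive density. The specializations form a space of dimension $m+1$. So the exceptional locus has codimension at least three for Rankin--Selberg products and at least four for triple products.

\subsection{Transversality for Selmer groups}\label{sec:general}

The results above are cases of a general theorem, for which $p$ may be any odd prime. Let $K$ be a number field and $\Sigma$ a finite set of places containing those above $p$ and $\infty$. Let $G_\Sigma$ be the Galois group of the maximal extension unramified outside $\Sigma$, and let $U\subset G_\Sigma$ be the subgroup fixing $K(\mu_p)$. We write $G_v$ for a decomposition group at $v$. Let $R\supset\Z_p[\zeta]$ be any complete Noetherian local domain of dimension $n+1$, with maximal ideal $\m$ and finite residue field $\F$. Let $\rho$ be a continuous representation of $G_\Sigma$ on a free $R$-module $L$ of rank $d$, and put $D=L\otimes_RR^\vee$.

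For each finite $v\in\Sigma$, fix a character $\xi_v:G_v\to\langle\zeta\rangle$ and an $R$-submodule $\cL_v\subset H^1(K_v,D\otimes\xi_v)$. At infinite places put $\xi_v=1$ and $\cL_v=0$. A \emph{twisting character} at a prime $\q\notin\Sigma$ is a character $\chi:G_{\Sigma\cup\{\q\}}\to\langle\zeta\rangle$ that is ramified at $\q$. By class field theory these exist for a set of $\q$ of positive density, and the Frobenius elements at such a $\q$ lie in $U$. If $\chi|_{G_v}=\xi_v$ for all $v\in\Sigma$, let $\Sel_\cL(K,D\otimes\chi)$ be the group of classes in $H^1(G_{\Sigma\cup\{\q\}},D\otimes\chi)$ that are trivial at $\q$ and lie in $\cL_v$ for $v\in\Sigma$. There are only finitely many tuples $(\xi_v)$, so nothing is lost by fixing one. Put
\[
r=\sum_{v\in\Sigma}\bigl(\crk_RH^0(K_v,D\otimes\xi_v)-\crk_R\cL_v\bigr).
\]
Call a prime $\PP$ of $R$ \emph{admissible} if, for each finite $v\in\Sigma$, the localization at $\PP$ of $\cL_v^\vee$ is free and that of $H^0(K_v,D\otimes\xi_v)^\vee$ has projective dimension at most one. The admissible primes form a dense open set. This set contains all height one primes if $R$ is normal and the $\cL_v^\vee$ are torsion-free.

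Fix integers $e,j\geq1$ and an open and closed set $\Theta\subset U$ that is stable under conjugation by $G_\Sigma$. Let $\mathcal P_e$ be the set of primes $\eta\ni p$ of $R$ of height at most $e$. Write $\rho_\eta$ for the representation over the residue field $k(\eta)$. In the following hypotheses, ``almost all'' refers to Haar measure.

\begin{description}[font=\normalfont]
\item[\textsc{RES} ---] $\bar\rho|_U$ is absolutely irreducible, and $\bar\rho(U)$ contains a scalar other than $1$.
\item[\textsc{INF} ---] For each $\eta\in\mathcal P_e$, the group $\rho_\eta(U)$ is infinite and $\rho_\eta(\sigma)-1$ is invertible for almost all $\sigma\in\Theta$.
\item[\textsc{MULT} ---] For almost all $\sigma\in\Theta$, we have $\dim\ker(\rho_\eta(\sigma)-1)\leq j$ for every $\eta\in\mathcal P_e$.
\end{description}
Note that \textsc{INF} forces $e\leq n$. Put $\varepsilon=1$ if $\rho_\eta(U)$ preserves a non-zero symmetric bilinear form for some $\eta\in\mathcal P_e$, and $\varepsilon=0$ otherwise.

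\begin{Theorem}\label{thm:trans}
Assume \textsc{RES}, \textsc{INF} and \textsc{MULT}, and suppose that $e+j+\varepsilon\leq r+2$. Then there is a set of primes of $K$ of density zero with the following property. Let $\q$ be outside this set with $\mathrm{Frob}_\q\in\Theta$, and let $\chi$ be a twisting character at $\q$ with local components $\xi_v$. Then every admissible prime $\PP\not\ni p$ in the support of $\Sel_\cL(K,D\otimes\chi)^\vee$ has height at least $e$.
\end{Theorem}

\begin{remark}
When $j=1$ and $\varepsilon=0$, the inequality allows $e=r+1$, which is the expected codimension. Indeed, near an admissible prime not containing $p$, the dual Selmer group is the cokernel of a matrix with $r$ more columns than rows (Lemma \ref{lem:pres}). Every component of its support therefore has codimension at most $r+1$ there \cite{EN}.
\end{remark}

The theorem also applies to Conjecture B of Coates and Sujatha \cite{CS}. Their Conjecture A asserts that the dual fine Selmer group over the cyclotomic $\Z_p$-extension is finitely generated over $\Z_p$.

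\begin{Corollary}\label{cor:ell}
Let $E/K$ be an elliptic curve whose mod $p$ Galois image contains $\SL_2(\F_p)$. Let $K_\infty/K$ be a $\Z_p^n$-extension containing the cyclotomic one, with $n\geq2$. The following hold for all twisting characters $\chi$ at primes outside a set of density zero.
\begin{enumerate}[label=\upshape(\roman*)]
\item $\Sha^1(K,V_pE\otimes\chi\phi)=0$ for all but finitely many continuous $p$-adic characters $\phi$ of $\Gal(K_\infty/K)$.
\item If Conjecture A holds for $E/K$, then the dual fine Selmer group of $E[p^\infty]\otimes\chi$ over $K_\infty$ is pseudo-null.
\end{enumerate}
\end{Corollary}

\subsection{Earlier work on pseudo-nullity}

Pseudo-nullity was conjectured by Greenberg for class groups \cite{Gr01} and by Coates and Sujatha for elliptic curves \cite{CS}. Jha formulated a version for Hida families over $p$-adic Lie extensions \cite{Jha}, and the case $m=1$ of Question \ref{q:A} is predicted in the introduction of \cite{BCG}. The cycle formulas of \cite{BCG,LP19,LP} assume pseudo-nullity or coprimality. The published evidence known to us comes from criteria that are checked in examples, as in \cite{MS,Lim,LP19}. Lei and Palvannan reported no evidence for Questions \ref{q:A} and \ref{q:B}. Cotorsion is known for $m=2$ under the hypotheses of the Euler system argument of \cite{KLZ}; for $m=3$ it is left open in \cite{LP}.

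Our proof borrows several ideas. Mazur and Rubin \cite{MR} use twists at auxiliary primes to control the Selmer group of a fixed abelian variety, and Kriz and Nordentoft \cite{KN} obtain related analytic results. Smith \cite{Smith} and Morgan \cite{Morgan} showed that the variation of the Cassels--Tate pairing under quadratic twists is governed by Frobenius elements in a fixed field. Our reciprocity law is a version of this principle in families. McCallum and Sharifi \cite{MS} first deduced pseudo-nullity from the non-vanishing of cup products. On the geometric side we use MacPherson's graph construction \cite[\S18.1]{Fulton} and the dimension count in Kleiman's transversality theorem \cite{Kleiman}.

The new difficulty is that the divisors to be excluded move with $\q$, so that they cannot be tested at a fixed set of specializations. We intersect such a divisor with the special fibre, where $\chi$ becomes trivial. On a blow-up of $\Spec R$ that does not depend on $\q$, the intersection lies in the degeneracy locus of a matrix which is, up to finitely many choices, a continuous function of $\mathrm{Frob}_\q$ (Section \ref{sec:rec}). We then show that this locus is small for almost every element of $G_\Sigma$ (Section \ref{sec:position}).

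\subsection{Concluding remarks}

We do not answer Question \ref{q:A} for a prescribed character $\psi$, and we do not prove that any $\mu$-invariant vanishes. The condition $\mu=0$ for the fine Selmer group follows from the analogue of Conjecture A for a single specialization (Lemma \ref{lem:mu}). Geng and Zhai \cite{GZ} have announced Conjecture A for every elliptic curve over $\Q$ and all large $p$. For a curve without complex multiplication and large $p$, their result would remove the hypothesis of Corollary \ref{cor:ell}(ii) over an imaginary quadratic field. For ordinary $p$ it would do the same in Corollary \ref{cor:answers}, for the Hida family of the curve and $\psi=1$.

All our arguments are algebraic. Passing from Theorem \ref{thm:hida}(iii) to $p$-adic $L$-functions requires the main conjectures, as it does in \cite{LP}.

\section{Presentations of Selmer groups}\label{sec:pres}

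We keep the notation of Section \ref{sec:general}, with all $\xi_v=1$. The letter $v$ denotes a finite place of $\Sigma$. Put $\pi=\zeta-1$ and $T=\Hom_R(L,R)(1)$, with pairing $\langle\,,\rangle:T\times L\to R(1)$. A subscript denotes base change from $R$, and $(\cdot)^*$ denotes the linear dual. By \textsc{RES}, neither $L_\F$ nor $T_\F$ has non-zero $G_\Sigma$-invariants.

\subsection{Cochains and duality}

Cochains are continuous, inhomogeneous and normalized. For $G=G_\Sigma$ or $G_v$, the complex $C^\bullet(G,L)$ consists of flat modules and is perfect of amplitude $[0,2]$. For any $R$-module $M$ we put $C^\bullet(G,L_M)=C^\bullet(G,L)\otimes_RM$. Its elements are the continuous cochains with values in a finitely generated submodule of $L_M$. The same applies to $T$ and $R(1)$. See \cite[Chapters 3--5]{Nek} and \cite[\S1.6]{FK} for these facts and for duality.

We have $H^3(G_\Sigma,M(1))=0$ and isomorphisms $\inv_v:H^2(G_v,M(1))\to M$. The invariants of a global class have sum zero. Compactly supported cochains are defined by
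\[
C^i_c=C^i(G_\Sigma,T)\oplus\bigoplus_vC^{i-1}(G_v,T),\qquad d(s,(s_v))=(ds,(s|_{G_v}-ds_v)).
\]
Cup product gives an isomorphism
\begin{equation}\label{eq:PT}
R\Gamma(G_\Sigma,L)\cong R\Hom_R(R\Gamma_c(T),R)[-3];
\end{equation}
modulo $\m$ this is Poitou--Tate duality. With a suitable sign convention, a $2$-cocycle $\mathbf s=(s,(s_v))$ and a $1$-cocycle $y$ pair to
\begin{equation}\label{eq:pairing}
(\mathbf s,y)=\sum_v\inv_v(s_v\cup y-\omega),\qquad\text{where }d\omega=s\cup y.
\end{equation}

Choose minimal complexes of finite free modules $P^1\to P^2$ and $Q_v^0\to Q_v^1\to Q_v^2$, with quasi-isomorphisms to $C^\bullet(G_\Sigma,T)$ and $C^\bullet(G_v,T)$. Put $Q^\bullet=\bigoplus_vQ_v^\bullet$. Restriction lifts, up to homotopy, to a map $P^\bullet\to Q^\bullet$. Taking cones gives a quasi-isomorphism
\[
\bigl[P^1\oplus Q^0\longrightarrow P^2\oplus Q^1\longrightarrow Q^2\bigr]\longrightarrow C_c^\bullet
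\]
that extends the local ones and induces the global one. The last differential is surjective, because $H^3_c(T_\F)=0$. Let $P'$ be its kernel, which is free. Write $P=P^1$, and let $\partial:P\to P'$ be the differential. We obtain linear maps
\[
P\to C_c^1,\quad a\mapsto(x_a,(t_{a,v})),\qquad\qquad P'\to Z_c^2,\quad b\mapsto\mathbf s_b=(s_b,(s_{b,v})),
\]
with $d(x_a,(t_{a,v}))=\mathbf s_{\partial a}$. If $f\in Z^1(Q^\bullet)\subset P'$, then $\mathbf s_f=(0,(z_v))$, where $z_v$ is the local cocycle attached to the component $f_v$.

The inverse of \eqref{eq:PT} is represented by a chain map, whose degree one part is a linear map
\[
P'^*\to C^1(G_\Sigma,L),\qquad\varphi\mapsto y_\varphi.
\]
For a field $k$ over $R$, let $A(k)=\ker(P_k^1\to P_k^2)$, and let $B(k)\subset P_k'^*$ be the annihilator of the image of $P\oplus Q^0$. Then $a\mapsto x_a$ and $\varphi\mapsto y_\varphi$ give isomorphisms
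\[
A(k)\cong H^1(G_\Sigma,T_k),\qquad B(k)\cong H^1(G_\Sigma,L_k),
\]
and $(\mathbf s_b,y_\varphi)=\varphi(b)$ for $\varphi\in B(k)$.

\subsection{Local conditions}

Let $\cL_v^\perp\subset H^1(K_v,T)$ be the annihilator of $\cL_v$, and let $\cF_v\subset Z^1(Q_v^\bullet)$ be its preimage. Put $\cF=\bigoplus_v\cF_v\subset P'$. For a prime $\PP$ of $R$, define
\begin{align*}
S(\PP)&=\{y\in H^1(G_\Sigma,L_{k(\PP)}):\ \inv_v(z\cup y)=0\text{ for all }v\text{ and all }z\in\cL_v^\perp\},\\
S^\perp(\PP)&=\{x\in H^1(G_\Sigma,T_{k(\PP)}):\ x|_{G_v}\text{ lies in the span of the image of }\cL_v^\perp\text{ for all }v\}.
\end{align*}

\begin{lemma}\label{lem:pres}
\begin{enumerate}[label=\upshape(\alph*)]
\item $\Sel_\cL(K,D)^\vee\cong P'/(\partial P+\cF)$, and its fibre at $\PP$ is dual to $S(\PP)$.
\item $\rk P+\rk\cF-\rk P'=r$.
\item If $\PP$ is admissible, then $\cF_\PP$ is a direct summand of $P'_\PP$, and $\dim S^\perp(\PP)=\dim S(\PP)+r$.
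\end{enumerate}
\end{lemma}

\begin{proof}
Poitou--Tate duality identifies $H^1(G_\Sigma,D)^\vee$ with $H^2_c(T)$, and $\Sel_\cL(K,D)^\vee$ with its quotient by the images of the $\cL_v^\perp$. Together with \eqref{eq:PT}, this gives (a).

Counting ranks in $Q^\bullet$ gives
\[
\rk\cF-\rk Q^1+\rk Q^2=\sum_v\bigl(\rk H^2(K_v,T)-\rk\cL_v^\vee\bigr),
\]
and $H^2(K_v,T)=H^0(K_v,D)^\vee$. By the global Euler characteristic formula, $\rk P^1-\rk P^2$ is the contribution of the infinite places to $r$. This gives (b).

The module $Q_v^1/\cF_v$ is an extension of $dQ_v^1$ by $\cL_v^\vee$, and $Q_v^2/dQ_v^1=H^0(K_v,D)^\vee$. So $Q^1/\cF$ is free at an admissible prime. Hence $\cF_\PP$ is a summand of $(P^2\oplus Q^1)_\PP$, and therefore of $P'_\PP$. The fibre of $P\to P'/\cF$ at $\PP$ has kernel $S^\perp(\PP)$ and cokernel dual to $S(\PP)$. Now (c) follows from (b).
\end{proof}

The lemma applies equally to $L\otimes\chi$ and $\Sigma\cup\{\q\}$, with $\cL_\q=0$.

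\subsection{Primes above $p$ in cyclotomic deformations}

In this subsection $R=R_0[[\Gamma_\Cyc]]$ and $L=L_0\otimes R(\kappa^{-1})$, where $L_0$ is any representation over a ring $R_0$ of the kind allowed in Section \ref{sec:general}. For $v\mid p$, let $\Fil_v$ be a $G_v$-stable direct summand of $L$, possibly zero. Put $\Fil_v=0$ at the other places, including $\q$. For $\chi$ trivial or a twisting character, let $X_\chi$ be the dual of the group of classes that vanish in every $H^1(K_v,(D/\Fil_v)\otimes\chi)$.

\begin{lemma}\label{lem:mu}
Let $\eta=\eta_0R$, where $\eta_0\ni p$ is a prime of $R_0$. Then $X_\chi\otimes k(\eta)$ is dual to
\[
\ker\Bigl(H^1(G_\Sigma,L_{k(\eta)})\to\bigoplus_{v\in\Sigma}H^1(K_v,(L/\Fil_v)_{k(\eta)})\Bigr).
\]
In particular, the height one primes above $p$ in the support of $X_\chi$ do not depend on $\chi$. There are none if this kernel vanishes when $\eta_0$ is the maximal ideal.
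\end{lemma}

\begin{proof}
The decomposition group at any finite place contains some $g$ with $\kappa(g)\neq1$. Such a $\kappa(g)$ is transcendental over $k(\eta_0)$. Hence the local $H^0$ and $H^2$ of every subquotient of $L_{k(\eta)}$ or $T_{k(\eta)}$ vanish. So the local $H^1$ commute with base change to $k(\eta)$, and $H^1(K_\q,L_{k(\eta)})=0$. As $\chi\equiv1\pmod\eta$, the space $S(\eta)$ of Lemma \ref{lem:pres} is the displayed kernel. Every height one prime above $p$ has the form $\eta_0R$, and supports are closed. This gives the last two claims.
\end{proof}

\section{A reciprocity law at the auxiliary prime}\label{sec:rec}

In this section and the next we assume the hypotheses of Theorem \ref{thm:trans}. Take an element of $U$ on which $\bar\rho$ is a non-trivial scalar, and let $g_0$ be its prime-to-$p$ part. Then $\rho(g_0)$ has finite order prime to $p$ and scalar reduction, so it is itself a scalar, and it is not congruent to $1$.

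\subsection{Normalizing the local components}

\begin{lemma}\label{lem:red}
To prove Theorem \ref{thm:trans}, we may assume that the finite places of $\Sigma$ form a disjoint union $\Sigma_1\sqcup\Sigma_2$ such that:
\begin{enumerate}[label=\upshape(\alph*)]
\item the characters $\chi$ under consideration are trivial on $G_v$ for $v\in\Sigma_1$;
\item $Q_v^\bullet=0$ for $v\in\Sigma_2$;
\item $H^2(G_\Sigma,\mu_p)\to\bigoplus_vH^2(K_v,\mu_p)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma_1$ be the original set of finite places. Let $\bar U$ be the maximal elementary abelian $p$-quotient of $U$, a finite group. Each element of $\bar U$ lifts to a pro-$p$ element $g\in U$. Then $gg_0$ is another lift, and $\bar\rho(gg_0)-1$ is invertible. By Chebotarev's theorem there is a finite set $\Sigma_2$ of new primes, split in $K(\mu_p)$, whose Frobenius elements cover $\bar U$ and have no fixed vector on $L_\F$. The local cohomology of $L_\F$ and $T_\F$ vanishes at these primes.

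Put $\Sigma'=\Sigma\cup\Sigma_2$. A class in $H^1(G_{\Sigma'},\F_p)$ or $H^1(G_{\Sigma'},\mu_p)$ that is trivial at $\Sigma_2$ comes from $G_\Sigma$ and vanishes on $U$, so it is zero. By Poitou--Tate duality, the statement for $\F_p$ gives (c) for $\Sigma'$. The statement for $\mu_p$ shows that $H^1(G_{\Sigma'},\F_p)\to\bigoplus_{v\in\Sigma_1}H^1(K_v,\F_p)$ is surjective. So some character $\chi_0:G_{\Sigma'}\to\langle\zeta\rangle$ has the local components $\xi_v$.

Replace $(\Sigma,L,\chi)$ by $(\Sigma',L\otimes\chi_0,\chi\chi_0^{-1})$, and $\Theta$ by its preimage. This does not change the Selmer group, the integer $r$, the admissible primes, or $\rho$ modulo $\pi$.
\end{proof}

We make these assumptions from now on.

\subsection{The degeneracy loci}

Over the fraction field of $R$, consider the subspace
\begin{equation}\label{eq:graph}
\{(a,b)\in P\oplus P':\ \partial a-\pi b\in\cF\}.
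\end{equation}
Its dimension is $\rk P'+r$. Let $\widetilde X$ be the closure of the corresponding point in the Grassmannian of $P\oplus P'$ over $R$, and let $\cG$ be the tautological subbundle. The scheme $\widetilde X$ is integral, and it is projective and birational over $\Spec R$. By Lemma \ref{lem:pres}(c), an admissible prime $\PP\not\ni p$ lifts to a point of $\widetilde X$ at which $\cG$ is given by \eqref{eq:graph} over $k(\PP)$.

Let $\widetilde X_\pi$ be the locus $\pi=0$. For $z\in\widetilde X_\pi$, let $A_z\subset P_{k(z)}$ be the first projection of the fibre $\cG_z$, and let $B_z\subset P'^*_{k(z)}$ be the annihilator of $\cG_z\cap P'_{k(z)}$. Then
\begin{equation}\label{eq:AB}
A_z\subset A(k(z)),\qquad B_z\subset B(k(z)),\qquad\dim A_z=\dim B_z+r.
\end{equation}
Indeed, $\partial a-\pi b$ has zero component in $P^2$ for sections $(a,b)$ of $\cG$. Also $\cG$ contains $(\pi a,\partial a)$ for $a\in P$, and $(0,f)$ for $f\in dQ^0$. These are closed conditions that hold generically, and they give the two inclusions. The equality follows from the rank of $\cG$.

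Choose a complement $\mathcal H$ to the coboundaries in $Z^2(G_\Sigma,\mu_p)$. It is finite-dimensional. Choose a linear map $h:C^2(G_\Sigma,\mu_p)\to C^1(G_\Sigma,\mu_p)$ such that $1-dh$ restricts to the projection $Z^2\to\mathcal H$ along the coboundaries. By linearity and passage to the limit, $h$ extends to cochains with values in $(R/\pi)(1)$, and hence in $M(1)$ for any $R/\pi$-module $M$. Put
\[
w_{a,\varphi}=h(x_a\cup y_\varphi)\in C^1(G_\Sigma,(R/\pi)(1)).
\]
This is bilinear in $(a,\varphi)$. If $k$ is a field over $R/\pi$, $a\in A(k)$ and $\varphi\in B(k)$, then
\begin{equation}\label{eq:w}
x_a\cup y_\varphi-dw_{a,\varphi}\in\mathcal H\otimes k,
\end{equation}
and the left side is zero if $x_a\cup y_\varphi$ is a coboundary.

Let $c:P\times P'^*\to R/\pi$ be a bilinear form and $\gamma:\mu_p\to\F_p$ an isomorphism, which we extend linearly. For $\sigma\in U$ and $z\in\widetilde X_\pi$, consider the following linear equations in $(\varphi,u)\in(P'^*\oplus L)_{k(z)}$:
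\begin{align}
y_\varphi(\sigma)+(\sigma-1)u&=0,\label{eq:E1}\\
\varphi(b)+c(a,\varphi)+\gamma\bigl(w_{a,\varphi}(\sigma)-\langle x_a(\sigma),\sigma u\rangle\bigr)&=0\qquad\text{for all }(a,b)\in\cG_z.\label{eq:E2}
\end{align}
They define a map of vector bundles $M(\sigma):P'^*\oplus L\to L\oplus\cG^*$ on $\widetilde X_\pi$. Let $Z_{c,\gamma}(\sigma)$ be the closed set where they have a non-zero solution. Taking $a=0$ shows that every solution has $\varphi\in B_z$.

\begin{proposition}\label{prop:rec}
There is a finite set of pairs $(c,\gamma)$ with the following property. Let $\chi$ be a twisting character at $\q$ that is trivial at $\Sigma_1$, and let $\sigma\in U$ be any Frobenius element at $\q$. Let $\PP\not\ni p$ be an admissible prime in the support of $\Sel_\cL(K,D\otimes\chi)^\vee$. Then each minimal prime $\eta$ of $\PP+\pi R$ lies in the image of $Z_{c,\gamma}(\sigma)$ for one of these pairs.
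\end{proposition}

\begin{proof}
Put $\cK=k(\PP)$ and $G'=G_{\Sigma\cup\{\q\}}$. Choose a discrete valuation ring $\cV$ of $\cK$ dominating $(R/\PP)_\eta$, and let $k$ be its residue field. The lift of $\PP$ to $\widetilde X$ extends to a $\cV$-point. Its closed point $z$ lies above $\eta$. We shall solve \eqref{eq:E1} and \eqref{eq:E2} at $z$, over the extension $k$ of $k(z)$.

By Lemma \ref{lem:pres}(a), there is a non-zero class in $H^1(G',L_\cK\otimes\chi)$ that pairs trivially with every $\cL_v^\perp$. After scaling, it is represented by a cocycle $\tilde y$ with values in $L_\cV\otimes\chi$ whose reduction is non-zero in $H^1(G',L_k)$.

Choose $\tau$ in the inertia group at $\q$ with $\chi(\tau)=\zeta$, and lift $\sigma$ to $G_\q$ so that $\chi(\sigma)=1$. Inertia acts on $L_\cK\otimes\chi$ by a non-trivial character, so $H^1(G_\q,L_\cK\otimes\chi)=0$. Thus $\tilde y|_{G_\q}$ is the coboundary of some $\tilde u\in L_\cK$. In particular
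\begin{equation}\label{eq:atq}
\tilde y(\tau)=\pi\tilde u,\qquad\tilde y(\sigma)=(\sigma-1)\tilde u.
\end{equation}

Every element of $\cG_z\otimes k$ lifts to some $(a,b)\in\cG_\cV$. Fix such a pair, and abbreviate $x=x_a$, $t_v=t_{a,v}$ and $(s,(s_v))=\mathbf s_b$. Since $\partial a-\pi b$ lies in $P'_\cV\cap\cF_\cK$, we have
\begin{equation}\label{eq:lift}
dx=\pi s,\qquad x|_{G_v}=dt_v+z_v+\pi s_v.
\end{equation}
Here $z_v$ is a local cocycle over $\cV$ with $\inv_v(z_v\cup\tilde y)=0$, and $z_v=0$ for $v\in\Sigma_2$. Modulo $\pi$, both $x$ and $\tilde y$ are untwisted cocycles, and
\begin{equation}\label{eq:loczero}
\inv_v(x\cup\tilde y)=0\quad\text{in }\cV/\pi,\text{ for all }v\in\Sigma_1\cup\Sigma_2.
\end{equation}

\emph{Case 1: $\tilde u\notin L_\cV$.} Write $\tilde u=u/f$, where $u\in L_\cV$ has non-zero reduction and $f$ lies in the maximal ideal of $\cV$. By \eqref{eq:atq}, the reduction of $u$ is fixed by $\sigma$. Global reciprocity and \eqref{eq:loczero} give $\inv_\q(x\cup\tilde y)=0$ modulo $\pi$. As $x$ is unramified at $\q$, this invariant is $\langle x(\sigma),\tilde y(\tau)\rangle$, up to an identification of $\mu_p$ with $\F_p$. Hence $(\pi/f)\langle x(\sigma),u\rangle$ is divisible by $\pi$, and $\langle x(\sigma),u\rangle$ vanishes over $k$. So $(0,u)$ is a solution, for any $(c,\gamma)$.

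\emph{Case 2: $\tilde u\in L_\cV$.} After subtracting a coboundary, we may assume that $\tilde y|_{G_\q}=0$. The reduction $y$ of $\tilde y$ over $k$ is then inflated from $G_\Sigma$. So $y=y_\varphi+du$ with $0\neq\varphi\in B(k)$ and $u\in L_k$. The equation $y(\sigma)=0$ is \eqref{eq:E1}. It remains to prove \eqref{eq:E2}.

Write $\chi^{-1}=1+\pi\lambda$. Modulo $\pi$, the cochain $\lambda$ is a homomorphism $G'\to\F_p$ that is ramified at $\q$. The differential on cochains of $T\otimes\chi^{-1}$ is $d'=d+\pi\lambda\cup(\cdot)$. So \eqref{eq:lift} reads
\[
d'x=\pi(s+\lambda\cup x),\qquad x|_{G_v}=d't_v+z_v+\pi(s_v-\lambda\cup t_v).
\]
We have $d'z_v=0$, because at each $v$ either $\lambda|_{G_v}=0$ or $z_v=0$. Cochains over $\cV$ have no $\pi$-torsion, so $s+\lambda\cup x$ is a $d'$-cocycle. Choose $\omega\in C^2(G',\cV(1))$ with $d\omega=(s+\lambda\cup x)\cup\tilde y$. Then $x\cup\tilde y-\pi\omega$ is a global cocycle. We apply reciprocity to it, divide by $\pi$, and reduce to $k$. The result is
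\begin{equation}\label{eq:CT}
\sum_v\inv_v\bigl((s_v-\lambda\cup t_v)\cup y-\omega\bigr)-\inv_\q(\omega)=0.
\end{equation}
By reciprocity again, \eqref{eq:CT} holds for every $\omega$ over $k$ with $d\omega=(s+\lambda\cup x)\cup y$.

We now work over $k$. By \eqref{eq:loczero} and Lemma \ref{lem:red}(c), the class of $x\cup y$ in $H^2(G_\Sigma,k(1))$ is zero. Hence $w=w_{a,\varphi}-x\cup u$ satisfies $dw=x\cup y$. Choose a cochain $\omega_0$ on $G_\Sigma$ with $d\omega_0=s\cup y$, and take $\omega=\omega_0-\lambda\cup w$. On $G_\q$, both $\omega_0$ and $w$ are unramified cocycles. Therefore $\inv_\q(\omega_0)=0$ and $\inv_\q(\lambda\cup w)=\gamma(w(\sigma))$, where the isomorphism $\gamma$ depends only on $\lambda|_{G_\q}$. Using \eqref{eq:pairing}, equation \eqref{eq:CT} becomes
\[
\varphi(b)+\sum_{v\in\Sigma_2}\inv_v\bigl(\lambda\cup(w-t_v\cup y)\bigr)+\gamma\bigl(w_{a,\varphi}(\sigma)-\langle x(\sigma),\sigma u\rangle\bigr)=0.
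\]
For $v\in\Sigma_2$ we have $x|_{G_v}=dt_v$, so
\[
w-t_v\cup y=w_{a,\varphi}-t_{a,v}\cup y_\varphi-d(t_v\cup u).
\]
Extend $\inv_v$, once and for all, to a linear form on $C^2(G_v,\mu_p)$. The middle sum is then the value at $(a,\varphi)$ of
\[
c(a,\varphi)=\sum_{v\in\Sigma_2}\inv_v\bigl(\lambda\cup(w_{a,\varphi}-t_{a,v}\cup y_\varphi)\bigr).
\]
This bilinear form is defined over $R/\pi$. It depends only on the homomorphisms $\lambda|_{G_v}:G_v\to\F_p$ for $v\in\Sigma_2$, so it belongs to a fixed finite set. This proves \eqref{eq:E2}.
\end{proof}

\section{Frobenius elements in general position}\label{sec:position}

Fix $(c,\gamma)$, and use $\gamma$ to identify $\mu_p$ with $\F_p$. Write $Z(\sigma)=Z_{c,\gamma}(\sigma)$, and let $\bar Z(\sigma)$ be its image in $X=\Spec(R/\pi)$, a closed set. For a closed subset $X'\subset X$, put
\[
\Omega(X')=\{\sigma\in\Theta:\ \dim(\bar Z(\sigma)\cap X')>n-e\}.
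\]
Thus $\sigma\in\Omega(X')$ when $\bar Z(\sigma)\cap X'$ meets $\mathcal P_e$. We shall prove that $\Omega(X)$ is closed and has measure zero.

\begin{lemma}\label{lem:closed}
The set $\Omega(X')$ is closed.
\end{lemma}

\begin{proof}
Let $\sigma\in\Theta\setminus\Omega(X')$. Choose $f_1,\dots,f_{n-e}\in\m$ whose only possible common zero on $\bar Z(\sigma)\cap X'$ is $\m$. We work on the closed subscheme of $\widetilde X_\pi$ defined by the $f_i$ and the ideal of $X'$, with structure sheaf $\mathcal O$. Let $\mathcal I(\sigma)\subset\mathcal O$ be the ideal of maximal minors of $M(\sigma)$. Then $\m^i\mathcal O\subset\mathcal I(\sigma)$ for some $i$.

For $\sigma'$ near $\sigma$ we have $M(\sigma')\equiv M(\sigma)$ modulo $\m^{i+1}$. So $\m^i\mathcal O\subset\mathcal I(\sigma')+\m^{i+1}\mathcal O$. By properness, every closed point lies above $\m$. Nakayama's lemma therefore gives $\m^i\mathcal O\subset\mathcal I(\sigma')$. So $f_1,\dots,f_{n-e}$ have no common zero on $\bar Z(\sigma')\cap X'$ other than $\m$, and $\sigma'\notin\Omega(X')$.
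\end{proof}

\subsection{The image of Galois in a Heisenberg group}

Fix $\eta\in\mathcal P_e$, and put $\bar R=R/\eta$ and $k=k(\eta)$.

\begin{lemma}\label{lem:scalar}
There is a non-zero non-unit $\vartheta\in\bar R$ such that one and the same element of $\F_p[[U]]$ acts as $\vartheta$ on both $L_{\bar R}$ and $T_{\bar R}$.
\end{lemma}

\begin{proof}
Let $\mathcal A\subset M_d(\bar R)$ be the image of $\F_p[[U]]$ under $\rho_\eta$. Its reduction spans $M_d(\F)$, so it is a finite prime ring. By Wedderburn's theorems, that reduction is a ring of $d\times d$ matrices over a subfield of $\F$. Matrix units lift to the compact ring $\mathcal A$, and their centralizer in $M_d(\bar R)$ consists of scalars. Hence $\mathcal A=M_d(\mathcal R)$ for a subring $\mathcal R\subset\bar R$; compare \cite{Carayol}. By \textsc{INF}, the ring $\mathcal R$ is infinite. So it contains an element $s$ that is transcendental over $\F_p$.

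Let $\iota$ be the anti-involution $g\mapsto g^{-1}$ of $\F_p[[U]]$. An element $\beta$ acts on $T_{\bar R}$ by the transpose of $\rho_\eta(\beta^\iota)$. The set $J=\rho_\eta((\ker\rho_\eta)^\iota)$ is a two-sided ideal of $\mathcal A$, so $J=M_d(I)$ for an ideal $I$ of $\mathcal R$. Choose $\beta$ with $\rho_\eta(\beta)=s$. All commutators with $\beta$ lie in $\ker\rho_\eta$, so $\rho_\eta(\beta^\iota)$ is central modulo $J$. After changing $\beta$ by an element of $\ker\rho_\eta$, we may assume that $\rho_\eta(\beta^\iota)$ is a scalar $s'$.

Now $\beta+\beta^\iota$ acts on both modules as $s+s'$, and $\beta\beta^\iota$ acts on both as $ss'$. One of these two scalars, say $t$, is transcendental over $\F_p$. Take $\vartheta=t^{|\F|}-t$.
\end{proof}

Put $\Lambda=\F_p[[\vartheta]]\subset\bar R$, $A=A(k)$ and $B=B(k)$. Choose bases of $A$ and $B$ in $P_{\bar R}$ and $P'^*_{\bar R}$. For $g\in U$, the cochains $x_a$, $y_\varphi$ and $w_{a,\varphi}$ give elements
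\[
x(g)\in\Hom(A,T_k),\qquad y(g)\in\Hom(B,L_k),\qquad w(g)\in(A\otimes B)^*.
\]
These are matrices over $\bar R$ that depend continuously on $g$.

\begin{lemma}\label{lem:heis}
There are closed normal subgroups $N'\subset N$ of $U$ with the following properties, in which $\sigma\in U$ is arbitrary.
\begin{enumerate}[label=\upshape(\alph*)]
\item For $\nu\in N$ we have $\rho_\eta(\nu)=1$ and $x(\nu\sigma)=x(\nu)+x(\sigma)$. The group $x(N)$ is a $\Lambda$-module, and it spans $\Hom(A,T_k)$.
\item For $\nu\in N'$ we have $x(\nu\sigma)=x(\sigma)$, $y(\nu\sigma)=y(\sigma)$ and $w(\nu\sigma)=w(\nu)+w(\sigma)$. The group $w(N')$ is a $\Lambda$-module.
\item For any field $k'\supset k$ and any non-zero $\varphi\in B\otimes k'$, the forms $w(\nu)(\cdot,\varphi)$ with $\nu\in N'$ span a subspace of codimension at most $\varepsilon$ in $(A\otimes k')^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
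Let $N_1$ be the kernel of $\rho_\eta$ on $U$. Let $N_0$ be an open normal subgroup of $G_\Sigma$ such that the cocycles in $\mathcal H$ are inflated from $G_\Sigma/N_0$. Put $N=N_0\cap N_1$, and let $N'$ be its closed commutator subgroup.

On $N_1$, the map $(x,y)$ is a $U$-equivariant homomorphism. By Lemma \ref{lem:scalar}, the images of $N$ and $N_1$ are $\Lambda$-modules. The first has finite index in the second, so they have the same $k$-span $W$. The element $g_0$ is central in $U/N_1$, and it acts by non-trivial scalars on $T_k$ and $L_k$. Hence $H^1(U/N_1,T_k)=H^1(U/N_1,L_k)=0$. Since $[G_\Sigma:U]$ is prime to $p$, the restriction maps
\[
A\to\Hom_U(N_1,T_k),\qquad B\to\Hom_U(N_1,L_k)
\]
are injective.

The $U$-modules $T_k$ and $L_k$ are absolutely simple. So every proper submodule of $\Hom(A,T_k)$ is killed by evaluation at some $a\neq0$, and likewise for $\Hom(B,L_k)$. Therefore $W$ projects onto both spaces. This proves (a).

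For $\nu\in N$, evaluating \eqref{eq:w} at $(\nu,\sigma)$ gives
\[
w(\nu\sigma)=w(\nu)+w(\sigma)-\langle x(\nu),y(\sigma)\rangle.
\]
Both $x$ and $y$ vanish on $N'$, which gives the identities in (b). It also follows that $w(N')$ is the closed group generated by the forms
\begin{equation}\label{eq:comm}
\langle x(\nu),y(\nu')\rangle-\langle x(\nu'),y(\nu)\rangle\qquad(\nu,\nu'\in N).
\end{equation}
This expression is bilinear in two elements of the $\Lambda$-module $(x,y)(N)$. So $w(N')$ is a $\Lambda$-module, and its span may be computed on $W\times W$.

If $T_k\not\cong L_k$ as $U$-modules, then $W=\Hom(A,T_k)\oplus\Hom(B,L_k)$. In that case the forms \eqref{eq:comm} span $(A\otimes B)^*$.

Otherwise identify $T_k$ with $L_k$. By Schur's lemma, $\langle\,,\rangle$ is then symmetric or alternating. Let $C=A+B\subset\Hom_U(N_1,L_k)$. The argument for (a) shows that $W=\Hom(C,L_k)$. Evaluating \eqref{eq:comm} on maps of rank one, we see that $w(N')$ spans the restrictions to $A\times B$ of all symmetric forms on $C$ if $\langle\,,\rangle$ is alternating. It spans the restrictions of all alternating forms on $C$ if $\langle\,,\rangle$ is symmetric. Contracting with $\varphi\neq0$ gives every linear form on $C$ in the first case. In the second case it gives every linear form that kills $\varphi$, and then $\varepsilon=1$. This proves (c).
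\end{proof}

\subsection{The dimension count}

Let $I$ be a scheme of finite type over $R$. For $z\in I$ above $\mathfrak Q\in\Spec R$, put
\[
\delta(z)=\dim R/\mathfrak Q+\operatorname{trdeg}(k(z)/k(\mathfrak Q)),
\]
and let $\delta(I)$ be the maximum of the $\delta(z)$. Since $R$ is universally catenary, $\delta$ decreases strictly under proper specialization. In particular $\delta(\widetilde X)=n+1$ and $\delta(\widetilde X_\pi)\leq n$.

\begin{lemma}\label{lem:slice}
Let $I$ be of finite type over $\bar R[1/\vartheta]$, with a morphism to affine $l$-space over this ring. Every measurable subset of $\Lambda^l$ of positive measure contains a point $\alpha$ whose preimage $I_\alpha$ satisfies $\delta(I_\alpha)\leq\delta(I)-l$.
\end{lemma}

\begin{proof}
The difference of two distinct elements of $\Lambda$ is a unit on $I$. So at each generic point of $I$, the first coordinate equals at most one element of $\Lambda$. Hence fixing the first coordinate to be $\alpha_1$ lowers $\delta$ for all but finitely many $\alpha_1$. By Fubini's theorem, the given set has a slice of positive measure above infinitely many $\alpha_1$. Now use induction on $l$.
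\end{proof}

\begin{proposition}\label{prop:null}
The set $\Omega(X)$ has measure zero.
\end{proposition}

\begin{proof}
We prove that $\Omega(X')$ is null by Noetherian induction on $X'$. We may assume that $X'=\Spec\bar R$, with $\bar R=R/\eta$ and $\eta\in\mathcal P_e$. Choose $x^{(1)},\dots,x^{(l)}\in x(N)$ and $w^{(1)},\dots,w^{(l)}\in w(N')$ with the same $k$-spans as these two groups. There is a dense open set $Y\subset X'$ such that:
\begin{itemize}
\item $\vartheta$ is invertible on $Y$;
\item the chosen bases specialize to bases of $A(k')$ and $B(k')$ at each geometric point $\Spec k'\to Y$;
\item the $x^{(i)}$ and $w^{(i)}$ have the spanning properties of Lemma \ref{lem:heis}(a) and (c) at each such point;
\item every irreducible component of the preimage $\widetilde Y\subset\widetilde X_\pi$ of $Y$ dominates $Y$.
\end{itemize}
For property (c), note that its failure is a closed condition on the projective bundle of lines $[\varphi]$.

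Suppose that $\Omega(X')$ has positive measure. By induction, $\Omega(X'\setminus Y)$ is null. So there is a compact set $\Xi\subset\Omega(X')\setminus\Omega(X'\setminus Y)$ of positive measure on which $\rho_\eta(\sigma)-1$ is invertible and the bound in \textsc{MULT} holds. Write $m_z$ for the dimension of the kernel of $\sigma-1$ on $L_{k(z)}$. For every $\sigma\in\Xi$, there is then
\begin{equation}\label{eq:bad}
z\in Z(\sigma)\cap\widetilde Y\quad\text{with}\quad m_z\leq j\quad\text{and}\quad\delta(z)>n-e.
\end{equation}
We shall find an element of $\Xi$ for which this is false.

Let $\Xi'$ be the set of $\sigma\in\Xi$ such that $\Xi\cap N'\sigma$ has positive measure in $N'\sigma$. By Fubini's theorem, $\Xi\setminus\Xi'$ is null. So $\Xi'$ contains a compact set $\Xi''$ that has positive measure inside a single coset of $N$. On this coset $\rho_\eta(\sigma)$ is constant, and so is the function $z\mapsto m_z$. Let $\widetilde Y_j\subset\widetilde Y$ be the open set where $m_z\leq j$. We have $m_z=0$ at the generic points of $\widetilde Y$, and $\delta(z)\leq n-1$ at all other points. Hence
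\begin{equation}\label{eq:dimbound}
\delta(z)+m_z\leq n+j-1\qquad(z\in\widetilde Y_j).
\end{equation}

\emph{Solutions with $\varphi=0$.} The set $x(\Xi'')$ has positive measure in a coset of $x(N)$. By averaging, this coset contains an element $x^{(0)}$ such that $x^{(0)}+\sum\alpha_ix^{(i)}\in x(\Xi'')$ for a set of $\alpha\in\Lambda^l$ of positive measure. Let $I$ be the scheme of triples $(z,[u],\alpha)$, with $z\in\widetilde Y_j$ and $\alpha$ in affine $l$-space, such that
\[
u\neq0,\qquad\sigma u=u,\qquad\bigl\langle\bigl(x^{(0)}+\textstyle\sum\alpha_ix^{(i)}\bigr)(a),u\bigr\rangle=0\quad\text{for all }(a,b)\in\cG_z.
\]
For fixed $z$, the line $[u]$ varies in dimension $m_z-1$. For fixed $(z,[u])$, the point $\alpha$ satisfies $\dim A_z\geq r$ independent affine equations. By \eqref{eq:dimbound}, we get $\delta(I)\leq n+j-2-r+l$.

Lemma \ref{lem:slice} now gives $\sigma_1\in\Xi''$ with the following property. Every $z\in\widetilde Y_j$ at which the equations for $\sigma_1$ have a non-zero solution with $\varphi=0$ satisfies $\delta(z)\leq n+j-2-r$. The same is true for every element of $N'\sigma_1$.

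\emph{Solutions with $\varphi\neq0$.} On $N'\sigma_1$, the functions $\rho_\eta$, $x$ and $y$ are constant. The set $w(\Xi\cap N'\sigma_1)$ has positive measure in a coset of $w(N')$. As before, choose $w^{(0)}$ such that $w^{(0)}+\sum\alpha_iw^{(i)}$ lies in this set for a set of $\alpha$ of positive measure. Let $I'$ be the scheme of triples $(z,[\varphi:u],\alpha)$, with $z\in\widetilde Y_j$ and $0\neq\varphi\in B_z$, that satisfy \eqref{eq:E1} and \eqref{eq:E2} with $w^{(0)}+\sum\alpha_iw^{(i)}$ in place of $w(\sigma)$. This makes sense by \eqref{eq:AB}.

For fixed $z$, equation \eqref{eq:E1} confines $[\varphi:u]$ to a space of dimension at most $\dim B_z+m_z-1$. For fixed $(z,[\varphi:u])$, equation \eqref{eq:E2} is an affine system in $\alpha$ of rank at least $\dim A_z-\varepsilon=\dim B_z+r-\varepsilon$. Therefore $\delta(I')\leq n+j-2-r+\varepsilon+l$.

Applying Lemma \ref{lem:slice} again, we find $\sigma_2\in\Xi\cap N'\sigma_1$ such that every $z\in Z(\sigma_2)\cap\widetilde Y_j$ satisfies
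\[
\delta(z)\leq n+j-2-r+\varepsilon\leq n-e.
\]
This contradicts \eqref{eq:bad}.
\end{proof}

\section{Proof of Theorem \ref{thm:trans} and first consequences}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
Suppose that the conclusion fails for $\q$, $\chi$ and a prime $\PP$ of height less than $e$. A minimal prime of $\PP+\pi R$ has height at most $e$, because $R$ is a catenary domain. By Proposition \ref{prop:rec}, every Frobenius element at $\q$ lies in one of the finitely many sets $\Omega(X)$ attached to the pairs $(c,\gamma)$. Their union is closed and null, by Lemma \ref{lem:closed} and Proposition \ref{prop:null}. So it is contained in open and closed sets of arbitrarily small measure. By Chebotarev's theorem, the primes $\q$ in question have density zero.
\end{proof}

Let $d^+$ be the sum of the ranks of $L^{G_v}$ over the infinite places $v$. For the fine Selmer group, where all $\cL_v=0$, we have $r\geq d^+$.

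\begin{corollary}\label{cor:finite}
Assume \textsc{RES}, and assume \textsc{INF} and \textsc{MULT} with $e=n$. Suppose that $n+j+\varepsilon\leq d^++2$. Then, for $\q$ outside a set of density zero with $\mathrm{Frob}_\q\in\Theta$, and every twisting character $\chi$ at $\q$, only finitely many specializations $\phi$ have $\Sha^1(K,L_\phi\otimes\chi)\neq0$.
\end{corollary}

\begin{proof}
We prove this for each characteristic zero quotient domain $R'$ of $R$, by induction on its dimension $n'+1$. If $n'=0$, then $R'$ has finitely many specializations. Otherwise fix $(\xi_v)$ and apply Theorem \ref{thm:trans} over $R'$, with $\cL_v=0$ and $e=n'$. The hypotheses are inherited from $R$.

If $\Sha^1(K,L_\phi\otimes\chi)\neq0$, then $\ker\phi$ lies in the support of the dual Selmer group, by Lemma \ref{lem:pres}(a). If $\ker\phi$ is admissible, then so is every prime it contains. The theorem then shows that $\ker\phi$ is one of the finitely many minimal primes of that support. The non-admissible primes lie in a proper closed set that does not depend on $\q$, and the induction hypothesis applies to its characteristic zero components.
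\end{proof}

\begin{corollary}\label{cor:torsion}
Let $L=L_0\otimes R_0[[\Gamma_\Cyc]](\kappa^{-1})$ be any cyclotomic deformation satisfying \textsc{RES}, with local conditions for which $r\geq0$. Then $\Sel_\cL(K,D\otimes\chi)$ is cotorsion for $\q$ outside a set of density zero.
\end{corollary}

\begin{proof}
Take $e=j=1$ and $\Theta=U$. For $\eta\in\mathcal P_1$, the matrix $\rho_\eta(\sigma)-1$ is invertible whenever $\kappa(\sigma)\neq1$, as in Lemma \ref{lem:mu}. The character $\det\rho_\eta$ has infinite order on $U$. So $\rho_\eta(U)$ is infinite and preserves no non-degenerate form. By irreducibility, $\varepsilon=0$. Theorem \ref{thm:trans} excludes the zero ideal from the support.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ell}]
Take $R=\Z_p[\zeta][[\Gal(K_\infty/K)]]$ and $L=T_pE\otimes R(\tilde\kappa^{-1})$, where $\tilde\kappa$ is the tautological character. By Shapiro's lemma, $\Sha^1(K,D\otimes\chi)$ is the fine Selmer group over $K_\infty$. We have $\bar\rho(U)=\SL_2(\F_p)$, so \textsc{RES} holds. Invariant symmetric forms are the solutions of a linear system over $R$. This system has only the zero solution over $\F$, hence also over every $k(\eta)$. So $\varepsilon=0$.

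Let $\eta\neq\m$ contain $p$. Modulo $\eta$, the character $\tilde\kappa$ has infinite image, and its values other than $1$ are transcendental over $\F_p$. So \textsc{INF} holds with $e=n$ and $\Theta=U$, and \textsc{MULT} is trivial for $j=2$. Finally $n\leq[K:\Q]=d^+$ by class field theory. Part (i) now follows from Corollary \ref{cor:finite}.

Theorem \ref{thm:trans} excludes from the support all primes of height at most one other than $\pi R$. Apply Lemma \ref{lem:mu}, with $\Fil_v=0$, first to the cyclotomic deformation of $T_pE$ and then to $L$. It shows that Conjecture A excludes $\pi R$ as well.
\end{proof}

\section{Hida families}

We return to the notation of Theorem \ref{thm:hida}, so that $K=\Q$, $n=m+1$ and $d^+=2^{m-1}$.

\subsection{Verification of the hypotheses}

\begin{proposition}\label{prop:hyp}
Assume \textsc{BIG}, and let $\Theta=U$. Then \textsc{RES} holds, \textsc{INF} holds with $e=n$, and \textsc{MULT} holds with $e=2$ and $j=1$. We have $\varepsilon=0$ if $m$ is odd, and also if $m=2$ and \textsc{NSD} holds. The same statements are true for the Tate dual $T$.
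\end{proposition}

\begin{proof}
The closed commutator subgroup $U'$ of $G_\Sigma$ lies in $U$, and $\psi\kappa^{-1}$ is trivial on it. Its residual image contains $\SL_2(\F_p)^m$, since that group is perfect. This gives \textsc{RES}, with the scalar $-1$.

Up to scalars, the only bilinear form on $L_\F$ that is invariant under $\SL_2(\F_p)^m$ is the tensor product of the determinant forms. It is alternating if $m$ is odd, and $U$ acts on it through $\bar\psi^2\prod\det\bar\rho_i$. As in the proof of Corollary \ref{cor:ell}, this gives the claim about $\varepsilon$.

Let $\eta\neq\m$ be a prime containing $p$, and let $\mathbf G$ be the Zariski closure of $\rho_\eta(U)$ over an algebraic closure of $k(\eta)$. Suppose that $x_i\notin\eta$. We claim that $\mathbf G$ contains the group $\SL_2$ acting on the $i$-th factor. Inertia at $p$ acts on $L_i/\eta$ with two eigencharacters, one trivial and one of infinite order. So the projective image of $\rho_i(U)$ modulo $\eta$ is infinite. It is also non-solvable, and hence dense in $\PGL_2$. Choose $g\in U'$, of pro-order prime to $p$, with $\bar\rho_i(g)$ non-scalar and $\bar\rho_{i'}(g)=1$ for $i'\neq i$. Then $\rho_{i'}(g)=1$ for $i'\neq i$. The conjugates of $g$ therefore generate a subgroup whose closure is a non-central normal subgroup of the $i$-th copy of $\SL_2$. This proves the claim.

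If $\eta$ contains every $x_i$, then $\rho_\eta$ is a representation with finite image twisted by a character of infinite order. So $\mathbf G$ contains the scalars. In either case $\mathbf G$ is infinite. Also, multiplying a pure tensor $\rho_\eta(\sigma)$ by a suitable element of $\SL_2$, or by a scalar, we find an element without the eigenvalue $1$ in each component of $\mathbf G$. If $\eta$ has height one, then it contains no $x_i$, and each component has an element with distinct eigenvalues.

A closed subset of $\mathbf G$ that contains no component has null preimage in $U$. To see this, take an irreducible closed set of least dimension whose preimage has positive measure. The preimages of its distinct $U$-translates meet in null sets, so there are finitely many translates. Their union is closed and $U$-stable, hence equal to $\mathbf G$. So the set is a component. This proves \textsc{INF}.

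Let $\Delta(\sigma)\in R_0$ be the discriminant of the characteristic polynomial of $(\rho_1\otimes\dots\otimes\rho_m)(\sigma)$. By the last two paragraphs, for almost all $\sigma$ we have $\kappa(\sigma)\neq1$ and $\Delta(\sigma)$ lies in no height one prime above $p$. Suppose that, for such a $\sigma$, the eigenvalue $1$ of $\rho_\eta(\sigma)$ is multiple for some $\eta\in\mathcal P_2$. Then $\eta_0=\eta\cap R_0$ contains $p$ and $\Delta(\sigma)$, so it has height at least two. Hence $\eta=\eta_0R$. But then $\kappa(\sigma)$ is transcendental over $k(\eta_0)$, and $1$ is not an eigenvalue at all. This proves \textsc{MULT}.

Modulo $\pi$, the group $U$ acts on $T$ by the contragredient of $\rho$. All the properties pass to the contragredient.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:hida} and \ref{thm:finite}}

\begin{proof}[Proof of Theorem \ref{thm:hida}]
The local condition at $p$ in (i) has corank $d^+$, by \cite[\S2.2]{LP}. So $r=0$, and (i) follows from Corollary \ref{cor:torsion}.

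For (ii), apply Theorem \ref{thm:trans} with $\cL_v=0$, $e=2$ and $j=1$. The required inequality is $1+\varepsilon\leq2^{m-1}$, which holds since $\varepsilon=0$ when $m=1$. All primes of height at most one are admissible, because $R$ is normal.

We turn to (iii). By $\textsc{Loc}_p(0)$ and local duality, $H^0(\Q_p,\cdot)$ and $H^2(\Q_p,\cdot)$ vanish on all subquotients of $L_\F$ and $T_\F$. Hence, on the free subquotients formed from the filtrations, $H^1(\Q_p,\cdot)$ is exact, takes free values and commutes with base change. Moreover the Selmer groups agree with their strict versions \cite[\S2.2]{LP}. So for $\bullet\in\{\One,\Two,\Int,\Sum\}$ we may use the local conditions
\[
\cL_p=H^1(\Q_p,\Fil_\bullet D\otimes\chi),\qquad\cL_l=0\quad(l\neq p).
\]
The module $\cL_p^\vee$ is free, and $r=d^+-\rk\Fil_\bullet$.

Let $\PP\not\ni p$ have height one. It is admissible. Write $S_\bullet$ and $S_\bullet^\perp$ for the spaces of Lemma \ref{lem:pres} attached to $L\otimes\chi$ and $\PP$. Exactness at $p$ gives
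\[
S_\One\cap S_\Two=S_\Int,\qquad S_\One+S_\Two\subset S_\Sum.
\]
Let $S^\star$ be the analogous space for $T\otimes\chi^{-1}$, where the summand at $p$ is the annihilator of $\Fil_\Sum$. Both $S_\Int$ and $S^\star$ come from local conditions with $r=1$. Theorem \ref{thm:trans}, with $e=2$, $j=1$ and $\varepsilon=0$, shows that for almost all $\chi$ we have $S_\Int=S^\star=0$ for every such $\PP$.

We have $S_\Sum^\perp\subset S^\star$. Indeed, the two conditions at $p$ agree. For $l\neq p$, the module $H^1(\Q_l,T\otimes\chi^{-1})$ is torsion, so its $R$-valued pairing with $H^1(\Q_l,L\otimes\chi)$ is zero. Thus $S_\Sum^\perp=0$. Lemma \ref{lem:pres}(c), with $r=-1$, now gives $\dim S_\Sum=1$. The subspaces $S_\One$ and $S_\Two$ of this line meet in zero, so one of them vanishes. This proves (iii).

The last assertion of the theorem is Lemma \ref{lem:mu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
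Let $\Theta=\{\sigma\in U:\dim\ker(\bar\rho(\sigma)-1)\leq1\}$. On this set \textsc{MULT} holds with $j=1$ for every $e$. If $m=1$, then $n=2$, and Proposition \ref{prop:hyp} allows us to take $\Theta=U$ instead. The inequality in Corollary \ref{cor:finite} reads $m+\varepsilon\leq2^{m-1}$. It is automatic for $m\geq3$, and it holds for $m\leq2$ because then $\varepsilon=0$.
\end{proof}

\subsection{Families with complex multiplication}

\begin{proposition}\label{prop:CM}
Let $m=2$. Suppose that $F_1$ and $F_2$ have complex multiplication by the same field, and that $\textsc{Loc}_p(0)$ holds. For a set of $q$ of positive density, $\Sel_\One(\Q,D\otimes\chi)^\vee$ and $\Sel_\Two(\Q,D\otimes\chi)^\vee$ have a common direct summand that is not pseudo-null.
\end{proposition}

\begin{proof}
Write $\rho_i=\operatorname{Ind}\phi_i$, where $\phi_i$ gives the action on the ordinary line. Then $L$ has the direct summand $L'=\operatorname{Ind}(\phi_1\phi_2)\otimes\psi\kappa^{-1}$. Both filtrations respect the decomposition of $L$, and they induce the same line in $L'$. So the Selmer group of $L'\otimes\chi$ is a summand of both Selmer groups. Let $T'$ be the Tate dual of $L'$.

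Let $q$ split completely in the splitting field of $\bar\rho$, and in the field generated by $\mu_p$ and the $p$-th roots of the primes of $\Sigma$. Then $\chi$ is locally trivial at $\Sigma$. For $\chi'\in\{1,\chi\}$, let $X_{\chi'}$ be the dual Selmer group of $L'\otimes\chi'$ over $\Sigma\cup\{q\}$. Let $C_{\chi'}$ be the Selmer complex \cite{Nek} of $T'\otimes\chi'^{-1}$ over the same set, with the dual line as the condition at $p$ and no condition elsewhere.

By $\textsc{Loc}_p(0)$ and the Euler characteristic formulas, a minimal model of $C_{\chi'}$ is a square matrix in degrees $1$ and $2$. Let $f_{\chi'}$ be its determinant. The two complexes agree modulo $\pi$, so $f_1\equiv uf_\chi\pmod\pi$ for a unit $u$. Poitou--Tate duality gives an exact sequence
\[
0\to X_{\chi'}\to H^2(C_{\chi'})\to\bigoplus_{l\in\Sigma\cup\{q\},\ l\neq p,\infty}H^2(\Q_l,T'\otimes\chi'^{-1})\to0.
\]
The local terms have $\mu=0$, as in the proof of Lemma \ref{lem:mu}. For $l\neq q$ they do not depend on $\chi'$; let $\mathfrak d$ be the sum of their divisors. The term at $q$ is killed by $\pi$ if $\chi'=\chi$, so it is then pseudo-null. If $\chi'=1$, it is the cokernel of a square matrix with entries in $\m$, so its divisor is non-zero.

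Suppose that $X_\chi$ is pseudo-null. Then $\Div(f_\chi)=\mathfrak d$, so $\pi\nmid f_\chi$. Hence $f_1\neq0$, and $\Div(f_1)>\mathfrak d$. Since $R$ is normal, $f_1=gf_\chi$ with $g\in\m$. Then $\pi$ divides $(u-g)f_\chi$, although $u-g$ is a unit. This is a contradiction.
\end{proof}

\end{document}
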